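\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[sc]{mathpazo}

\title[Maximal metrics on automorphism groups]{Maximal metrics on automorphism groups:\\ a direct proof of Rosendal's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\X}{\mathbb X}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}
In \cite{aut}, C. Rosendal determined which automorphism groups of countable structures have a well-defined quasi-isometry type and showed how to read off this type from the orbits on finite tuples. His proof draws on the general theory of metrisable groups in \cite{met}. The purpose of this note is to derive the theorem directly from the definitions by means of two short lemmas. No outside result is used.

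\subsection{Automorphism groups and maximal metrics}
Throughout, $\mathbf M$ is a countable first-order structure and $G={\rm Aut}(\mathbf M)$. Tuples are finite, and $(\ov a,\ov b)$ is the concatenation of $\ov a$ and $\ov b$. We give $G$ the group topology in which the stabilisers
$$
V_{\ov a}=\{g\in G\mid g\ov a=\ov a\}
$$
are a neighbourhood basis at $1$. In particular, for each compatible metric on $G$, some $V_{\ov a}$ is bounded.

For functions $p,q\colon G\times G\to[0,\infty]$, write $p\lesssim q$ if $p\leqslant Kq+K$ for some integer $K\geqslant 1$. A compatible left-invariant metric $d$ is \emph{maximal} if $\partial\lesssim d$ for all compatible left-invariant metrics $\partial$. Since $d+\partial$ dominates both $d$ and $\partial$, this is the same as being a maximal element for the preorder $\lesssim$. The \emph{quasi-isometry type} of $G$ is that of $(G,d)$ for a maximal $d$, when there is one.

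The orbit $\OO(\ov t)=G\cdot\ov t$ of a tuple $\ov t$ is called its \emph{orbital type}. Given a family $\cS$ of orbital types, an \emph{$\cS$-path with $n$ steps} is a sequence $\ov t_0,\ldots,\ov t_n$ of tuples, all of the same orbital type, such that $\OO(\ov t_i,\ov t_{i+1})\in\cS$ for $i<n$. The \emph{orbital graph} $\X_{\ov t,\cS}$ has vertex set $\OO(\ov t)$, and distinct vertices $\ov u,\ov v$ are adjacent when $\OO(\ov u,\ov v)$ or $\OO(\ov v,\ov u)$ lies in $\cS$.

\subsection{Main results}
The result to be proved is Theorem 1 of \cite{aut}.

\begin{thm}[C. Rosendal]\label{main}
There is a maximal metric on $G$ if and only if some tuple $\ov a$ has both of the following properties.
\begin{enumerate}
\item For each tuple $\ov b$, there are a finite family $\cS$ of orbital types and an $n\geqslant1$ such that every $(\ov a,\ov c)\in\OO(\ov a,\ov b)$ is reached from $(\ov a,\ov b)$ by an $\cS$-path with $n$ steps.
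\item For some finite family $\cR$ of orbital types, every element of $\OO(\ov a)$ is reached from $\ov a$ by an $\cR$-path.
\end{enumerate}
Furthermore, for all such $\ov a$ and $\cR$ and every maximal metric $d$, the map $g\mapsto g\ov a$ is a quasi-isometry from $(G,d)$ to the connected graph $\X_{\ov a,\cR}$.
\end{thm}

The proof in \cite{aut} uses five lemmas to translate between paths and products of subsets of $G$. It also needs three results from \cite{met}. The first is a covering criterion, obtained from the Birkhoff--Kakutani construction: a set is bounded in all compatible left-invariant metrics exactly when, for every neighbourhood $V$ of $1$, it lies in some $(FV)^k$ with $F$ finite. The second characterises the groups with a maximal metric by their generating sets, and the third is a \v{S}varc--Milnor lemma. The general theory also underlies the account in Chapter 6 of \cite{book} and the Cayley--Abels--Rosendal graphs of B. Branman, G. Domat, H. Hoganson and R. A. Lyman \cite{bdhl}. Likewise, the covering criterion is the starting point of A. Moussa's work on orbital graphs of metric structures \cite{moussa}.

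We dispense with all three results by comparing metrics with orbital graphs directly. Lemma \ref{upper} bounds a metric by a graph distance, and two applications of it show that (1) and (2) are sufficient and give the quasi-isometry. Lemma \ref{lower} bounds a graph distance by a maximal metric, and two applications of it show that (1) and (2) are necessary.

Several ingredients are borrowed. Lemma \ref{upper} is the easy half of the usual \v{S}varc--Milnor argument and a metric form of the first lemma in Section 2 of \cite{aut}. The metric $D$ below and the device of adding a graph distance to it are taken from Section 3 of \cite{aut}. Weighted graphs are used to obtain metrically proper actions at the end of Section 2 of \cite{aut}, and for a similar purpose by M. C. Kopreski and G. Shaji \cite{ks}. The idea of testing a maximal metric against a faster growing one is also Rosendal's (Proposition 2.72 of \cite{book}; see Proposition 2.6 of N. G. Vlamis \cite{vlamis} for a short version for abstract groups). There the test shows that some ball generates the group, after which the covering criterion is still needed to get down to finitely many orbital types.

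The step that appears to be new is the proof of Lemma \ref{lower}. We let the weights depend on the maximal metric in such a way that all but finitely many orbital types are too expensive to occur on a shortest path. Finiteness, connectedness and the linear distance estimate then come out together.

Theorem \ref{main} is proved in Section \ref{graphs}. In Section \ref{local}, we also recover the supplement from \cite{aut} that (1) alone characterises the existence of a metrically proper metric.

\section{Orbital graphs and maximal metrics}\label{graphs}
It is convenient to regard graph distances as functions on the group.

\begin{defi}
For $g,h\in G$, let $\rho_{\ov t,\cS}(g,h)$ be the distance from $g\ov t$ to $h\ov t$ in $\X_{\ov t,\cS}$, with value $\infty$ if they lie in different components. A set $A\subseteq G$ is \emph{$\rho_{\ov t,\cS}$-bounded} if $\rho_{\ov t,\cS}$ has a finite upper bound on $A\times A$.
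\end{defi}

To produce compatible metrics, enumerate $\mathbf M$ as $m_1,m_2,\ldots$ and set
$$
D(g,h)=\sum_{i\,:\,gm_i\neq hm_i}2^{-i}.
$$
This left-invariant metric is compatible, because $D(g,h)<2^{-n}$ forces $g$ and $h$ to agree on $m_1,\ldots,m_n$, which in turn forces $D(g,h)\leqslant2^{-n}$. Others are obtained as follows.
\begin{itemize}
\item[$(*)$] If $d$ is a compatible left-invariant metric and $\delta$ is a finite-valued left-invariant pseudometric vanishing on some $V_{\ov t}\times V_{\ov t}$, then $d+\delta$ is a compatible left-invariant metric.
\end{itemize}
Indeed, $d+\delta\geqslant d$, with equality on each of the open cosets $gV_{\ov t}$, so the two metrics have the same convergent sequences.

\begin{lemma}\label{upper}
Suppose $\partial$ is a left-invariant metric on $G$ in which $V_{\ov t}$ is bounded. Then $\partial\lesssim\rho_{\ov t,\cS}$ for every finite family $\cS$ of orbital types.
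\end{lemma}

\begin{proof}
Every orbital type $\OO(g\ov t,h\ov t)$ can be written as $\OO(\ov t,f\ov t)$. Let $F\subseteq G$ be a finite set containing one such $f$ for each member of $\cS$ of this form, and choose $C\geqslant 1$ with $\partial(1,\cdot)\leqslant C$ on $V_{\ov t}\cup F$.

If $g\ov t=h\ov t$, then $\partial(g,h)=\partial(1,g^{-1}h)\leqslant C$. If $\OO(g\ov t,h\ov t)\in\cS$, then $(g\ov t,h\ov t)=(k\ov t,kf\ov t)$ for some $k\in G$ and $f\in F$, whence
$$
\partial(g,h)\leqslant\partial(g,k)+\partial(k,kf)+\partial(kf,h)\leqslant3C.
$$
Summing along paths in $\X_{\ov t,\cS}$ gives $\partial\leqslant3C\rho_{\ov t,\cS}+C$.
\end{proof}

\begin{lemma}\label{lower}
Suppose $d$ is a maximal metric on $G$ and $\ov t$ is any tuple. Then $\rho_{\ov t,\cS}\lesssim d$ for some finite family $\cS$ of orbital types. In particular, $\X_{\ov t,\cS}$ is connected.
\end{lemma}

\begin{proof}
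List the countable set $\OO(\ov t)$ as $f_1\ov t,f_2\ov t,\ldots$, allowing repetitions. For all $i\geqslant 1$ and $g\in G$, join $g\ov t$ to $gf_i\ov t$ by an undirected edge with label $i$ and length
$$
w_i=i\cdot\big\lceil d(1,f_i)+1\big\rceil,
$$
allowing loops and parallel edges. The resulting graph is $G$-invariant, and it is connected since $\ov t$ is joined to every vertex. As the $w_i$ are positive integers, there is a path of least total length between any two vertices $g\ov t$ and $h\ov t$. Call this length $\delta(g,h)$. By $(*)$ and the maximality of $d$, we have $d+\delta\lesssim d$, so $\delta\leqslant Kd+K$ for some integer $K\geqslant1$.

For $i>K$ and $g\in G$, it follows that
$$
\delta(g,gf_i)\leqslant K\big(d(1,f_i)+1\big)<w_i.
$$
Thus an edge with label $i>K$ can be replaced by a strictly shorter path, and so it never occurs on a shortest path. Put $\cS=\{\OO(\ov t,f_i\ov t)\mid i\leqslant K\}$. Then every shortest path is a path in $\X_{\ov t,\cS}$, and each of its edges has length at least $1$. Hence $\rho_{\ov t,\cS}\leqslant\delta\leqslant Kd+K$.
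\end{proof}

It remains to express (1) and (2) by graph distances. The ends of an $\cS$-path in $\OO(\ov t)$ with $n$ steps are at distance at most $n$ in $\X_{\ov t,\cS}$. Conversely, let $\cS'$ consist of $\OO(\ov t,\ov t)$ and the types $\OO(\ov u,\ov v)$ with $\ov u,\ov v$ adjacent in $\X_{\ov t,\cS}$, so that $|\cS'|\leqslant2|\cS|+1$. Vertices at distance at most $n$ are then joined by an $\cS'$-path with exactly $n$ steps, since we may repeat a vertex. Finally, the tuples $(\ov a,\ov c)\in\OO(\ov a,\ov b)$ are precisely the $g\cdot(\ov a,\ov b)$ with $g\in V_{\ov a}$.

Therefore (1) and (2) are equivalent to $(1')$ and $(2')$ below, respectively, and any $\cR$ witnessing (2) also witnesses $(2')$. So Theorem \ref{main} takes the following form.

\begin{thm}\label{main graphs}
There is a maximal metric on $G$ if and only if some tuple $\ov a$ has both of the following properties.
\begin{itemize}
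\item[$(1')$] For each $\ov b$, there is a finite $\cS$ such that $V_{\ov a}$ is $\rho_{(\ov a,\ov b),\cS}$-bounded.
\item[$(2')$] The graph $\X_{\ov a,\cR}$ is connected for some finite $\cR$.
\end{itemize}
For all such $\ov a$ and $\cR$ and every maximal metric $d$, the map $g\mapsto g\ov a$ is a quasi-isometry from $(G,d)$ to $\X_{\ov a,\cR}$.
\end{thm}

\begin{proof}
Suppose $d$ is maximal and choose $\ov a$ so that $V_{\ov a}$ is $d$-bounded. Lemma \ref{lower} gives $(1')$ when applied to $\ov t=(\ov a,\ov b)$, and $(2')$ when applied to $\ov t=\ov a$.

Conversely, suppose $\ov a$ and $\cR$ satisfy $(1')$ and $(2')$, so that $\rho=\rho_{\ov a,\cR}$ is finite-valued. Let $\partial$ be any compatible left-invariant metric. Choose $\ov b$ so that $V_{\ov b}$, and hence $V_{(\ov a,\ov b)}$, is $\partial$-bounded, and take $\cS$ from $(1')$. By Lemma \ref{upper}, $\partial\lesssim\rho_{(\ov a,\ov b),\cS}$, so $V_{\ov a}$ is $\partial$-bounded. Lemma \ref{upper} therefore also applies to $\ov a$ and yields
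$$
\partial\lesssim\rho.
$$
As $\partial$ was arbitrary, the metric $D+\rho$, which is compatible by $(*)$, is maximal. Furthermore, every maximal metric $d$ satisfies
$$
d\lesssim\rho\leqslant D+\rho\lesssim d,
$$
which says that the surjection $g\mapsto g\ov a$ is a quasi-isometry.
\end{proof}

\section{Metrically proper metrics}\label{local}
In the terminology of \cite{met}, a subset of $G$ has \emph{property (OB) relative to $G$} if it is bounded in all compatible left-invariant metrics. The group has the \emph{local property (OB)} if some neighbourhood of $1$ is such a set, and a compatible left-invariant metric is \emph{metrically proper} if all of its bounded sets are.

\begin{thm}[C. Rosendal]
A tuple $\ov a$ satisfies condition (1) of Theorem \ref{main} if and only if $V_{\ov a}$ has property (OB) relative to $G$. The existence of such a tuple is equivalent both to the local property (OB) and to the existence of a metrically proper metric on $G$.
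\end{thm}

\begin{proof}
In the proof of Theorem \ref{main graphs}, we deduced from $(1')$ alone that $V_{\ov a}$ is bounded in every compatible left-invariant metric.

Conversely, suppose $V_{\ov a}$ has property (OB) relative to $G$. For a tuple $\ov t$, define $\delta_{\ov t}$ like $\delta$ in the proof of Lemma \ref{lower}, but with $w_i=i$, and put $\cS_n=\{\OO(\ov t,f_i\ov t)\mid i\leqslant n\}$. A path of total length at most $n$ has at most $n$ edges, all with labels at most $n$. Hence each $\delta_{\ov t}$-bounded set is $\rho_{\ov t,\cS_n}$-bounded for some $n$. By $(*)$, $V_{\ov a}$ is bounded in $D+\delta_{\ov t}$, so taking $\ov t=(\ov a,\ov b)$ gives $(1')$. Taking $\ov t=\ov a$ and applying Lemma \ref{upper}, we also see that $D+\delta_{\ov a}$ is metrically proper.

Finally, the unit ball of a metrically proper metric witnesses the local property (OB), and any neighbourhood witnessing the latter contains some $V_{\ov a}$.
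\end{proof}

\begin{thebibliography}{9}

\bibitem{bdhl} B. Branman, G. Domat, H. Hoganson and R. A. Lyman, \emph{Graphical models for topological groups: A case study on countable Stone spaces}, arXiv:2411.15337.

\bibitem{ks} M. C. Kopreski and G. Shaji, \emph{Geometric models and asymptotic dimension for infinite-type surface mapping class groups}, arXiv:2508.06679.

\bibitem{moussa} A. Moussa, \emph{Coarsely bounded automorphism groups of metric structures}, arXiv:2612.23096.

\bibitem{met} C. Rosendal, \emph{Large scale geometry of metrisable groups}, arXiv:1403.3106.

\bibitem{aut} C. Rosendal, \emph{Large scale geometry of automorphism groups}, arXiv:1403.3107.

\bibitem{book} C. Rosendal, \emph{Coarse geometry of topological groups}, Cambridge Tracts in Mathematics 223, Cambridge University Press, Cambridge (2022).

\bibitem{vlamis} N. G. Vlamis, \emph{Strongly bounded generation in transformation groups}, arXiv:2510.07541.

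\end{thebibliography}
\end{document}
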